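\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pl}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{#1}}:}

\begin{document}

\title{Finite time singularities for viscous 3D\\ Boussinesq temperature fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study singularity formation for the viscous, non-diffusive Boussinesq system in $\R^3$, with no external force. For every $C^{2+\gamma}$ temperature front, for instance a ball of constant temperature, we find a smooth compactly supported initial velocity for which the curvature of the interface blows up in finite time. We also show that buoyancy can be the cause of a singularity: there are smooth solutions that blow up although their initial velocity is arbitrarily small in $L^2\cap L^3$. Both theorems are deduced from the existence of a Type I backward discretely self-similar Navier--Stokes solution, recently announced by Alp\"oge and Buckmaster. No spectral or geometric information on that solution is needed.
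\end{abstract}

{\bf Keywords: }Boussinesq equations, temperature front, curvature blow-up, discrete self-similarity.

\section{Introduction}

We consider a temperature $\te(x,t)$ carried by an incompressible viscous fluid in $\R^3$, on which it acts through buoyancy:
\begin{equation}\label{B}
\te_t+u\cdot\nabla\te=0,\qquad \nabla\cdot u=0,\qquad u_t+u\cdot\nabla u-\Delta u+\nabla\pi=\te e_3.
\end{equation}
This is the Boussinesq model of convection when heat conduction is neglected. Since nothing smooths the temperature, a jump across a surface persists. If $\te_0=\te_1 1_{D_0}$ and $X$ is the flow of $u$, then $\te$ jumps across the boundary of $D(t)=X(D_0,t)$. The basic question about such a front is whether it stays regular, and in particular whether its curvature stays finite.

In the plane it does, for data of any size. Danchin and Zhang \cite{DZ} propagated $C^{1+\gamma}$ regularity, Gancedo and Garc\'ia-Ju\'arez \cite{GG17} bounded the curvature, and Chae, Miao and Xue \cite{CMX} reached all H\"older classes. Park \cite{Park} showed that the curvature can grow as $t\to\infty$.

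In three dimensions, Gancedo and Garc\'ia-Ju\'arez \cite{GG20} propagated $C^{1+\gamma}$, $W^{2,\infty}$ and $C^{2+\gamma}$ regularity for a short time, and for all time if
\begin{equation}\label{small1}
\|u_0\|_{\dot H^{1/2}}+\|\te_0\|_{L^1}\ll1;
\end{equation}
see also \cite{DZ}. Lazar, Li and Xue \cite{LLX} treated every class $C^{k+\gamma}$ under the condition of Danchin and Paicu \cite{DP},
\begin{equation}\label{small2}
\|u_0\|_{L^{3,\infty}}+\|\te_0\|_{L^1}\ll1,
\end{equation}
and Miao and Yang \cite{MY} recently obtained global regularity at large Prandtl number. These works leave open whether a front can actually become singular.

For $\te=0$, system \eqref{B} is the Navier--Stokes equation. In September 2026 OpenAI announced blow-up for it with a smooth force \cite{OAI}; see also Lei and Ren \cite{LR}. In November 2026 Alp\"oge and Buckmaster \cite{AB} announced, together with a Lean formalization, an unforced Type I blow-up through a backward discretely self-similar profile (see the account in \cite[Section 1.3]{LR}). We formulate the existence of such a profile in the usual way, allowing also for a rotation.

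\medskip
\noindent\textbf{(H)} \emph{There are $\la\in(0,1)$, $R\in O(3)$ and a smooth solution $U\not\equiv0$ of the unforced Navier--Stokes equations on $\R^3\times(-\infty,0)$ such that}
\begin{equation}\label{H}
|U(x,t)|\le\frac{C}{|x|+\sqrt{-t}},\qquad U(x,t)=\la R^{-1}U(\la Rx,\la^2t).
\end{equation}

\noindent For $R=I$, the bound in \eqref{H} is automatic if $U$ is continuous in time with values in some $L^p$, $3\le p<\infty$ \cite{CW}. We have not re-verified \cite{AB}, and we state our two theorems as consequences of (H). Nothing else about the profile is used.

Hypothesis (H) does not by itself settle the problem for fronts. Any nonzero temperature perturbs the velocity at all scales, and the singularity may be unstable. Moreover a singular velocity need not bend an interface: a plane of symmetry stays flat. Our first result, Theorem \ref{T1}, is that \emph{every} $C^{2+\gamma}$ front develops infinite curvature in finite time for a suitable velocity $u_0\in C_c^\infty$. So the smallness of $u_0$ cannot be removed from \eqref{small1} or \eqref{small2}, however weak the front is.

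Our second result, Theorem \ref{T2}, has no counterpart for Navier--Stokes. There are smooth solutions of \eqref{B} that blow up with $\|u_0\|_{L^2\cap L^3}$ arbitrarily small. So the smallness of $\te_0$ cannot be removed from \eqref{small2} either. The main ingredient, which does not depend on (H), is that a distant temperature distribution released from rest can produce at a point approximately any prescribed positive history of axial strain. We choose a short strong pulse followed by a quiet period. The pulse turns a small flat disturbance into the profile $U$, which then collapses.

Several tools come from earlier work. Reducing to finitely many unstable directions and concluding by topology is the method of Bricmont and Kupiainen \cite{BK} and Merle and Zaag \cite{MZ}. Second derivatives of the buoyancy term are handled by the integration by parts in time of \cite{GG20}. Building a large strain out of weak contributions from separated scales appears in Bourgain and Li \cite{BL} and in C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ}. The effect of a short pulse is the rapid distortion of Batchelor and Proudman \cite{BP}.

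The initial velocities are tuned, and we make no claim of stability. We do not know whether blow-up can start from $u_0=0$, or from $u_0$ small in $\dot H^{1/2}$.

\medskip
Section \ref{s2} contains the perturbation theory around $U$ and a shooting argument. Section \ref{s3} proves curvature blow-up. Section \ref{s4} constructs the strain histories and the singular solutions with small initial velocity.

\section{Functional Setting and Preliminary Estimates}\label{s2}

Fix $p\in(3,\infty)$ and put $\beta=1-3/p$. We write $\|\cdot\|$ for the $L^p$ norm, $\Pl$ for the Leray projector, $L^p_\sigma$ and $C^\infty_{c,\sigma}$ for spaces of divergence-free fields, and $H^\infty=\bigcap_kH^k$. For $t<0$ we set $\ell=\sqrt{-t}$.

We use the standard local theory of \eqref{B}, see \cite{DP,GG20}, with $e_3$ replaced by any unit vector $\mathbf e$. Let $u_0\in H^\infty$ be divergence free and let $\te_0$ be bounded with compact support. There is a unique maximal solution with $u$ bounded in $L^2\cap W^{1,\infty}$ on compact time intervals. It continues as long as $\|u(t)\|$ is bounded, and it is smooth if $\te_0$ is. For two solutions, $\|u-\tilde u\|_{L^2}+\|\te-\tilde\te\|_{\dot H^{-1}}$ obeys a linear Gronwall inequality. Hence, within bounded families of solutions, $u$ depends continuously in $L^p$ on $(u_0,\te_0,\mathbf e)\in L^2\times L^{6/5}\times\mathbb S^2$.

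In Section \ref{s4} there will be a drift that is large far from the origin. Let $W$ be divergence free, with $W(0,t)=0$ and bounded gradient. Let $S_W(t,s)$ be the propagator of $\partial_t+W\cdot\nabla-\Delta$. For $p/2\le q\le p$,
\begin{equation}\label{S}
\begin{gathered}
\|S_Wf\|\le\|f\|,\qquad \|\nabla S_Wf\|\le C(t-s)^{-\frac12}\|f\|,\\
\|S_W\dv F\|\le C(t-s)^{-\frac12-\frac32(\frac1q-\frac1p)}\|F\|_{L^q},
\end{gathered}
\end{equation}
where $C$ depends only on a bound for $\int\|\nabla W\|_{L^\infty}dt$. These follow from Nash's inequality, the Bismut--Elworthy--Li formula \cite{EL} and duality. For divergence-free $v$,
\[
\Pl(W\cdot\nabla v+v\cdot\nabla W)=W\cdot\nabla v+B_Wv,\qquad B_Wv=v\cdot\nabla W+2\nabla(-\Delta)^{-1}\dv(v\cdot\nabla W),
\]
so that $\|B_Wv\|\le C\|\nabla W\|_{L^\infty}\|v\|$. If $\nabla W_j\to\nabla W$ boundedly and locally uniformly, then $S_{W_j}$, $S_{W_j}^*$, $S_{W_j}\dv$ and $B_{W_j}$ converge strongly. For the first three this follows from convergence of the stochastic flows, \eqref{S} and density. For the last it is dominated convergence.

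We turn to the profile. By \eqref{H}, $U(t)\in L^p$, so $U$ is a mild solution. Parabolic smoothing and Serrin's interior estimate \cite{Se} give $U(t)\in W^{k,p}$ for all $k$, and
\begin{equation}\label{U}
\|\nabla^kU(t)\|_{L^\infty}\le C_k\ell^{-1-k},\qquad |\nabla U(x,t)|\le C(|x|+\ell)^{-2}.
\end{equation}
By uniqueness and self-similarity, $U(t)\ne0$ for every $t$. Put $\cD f(x)=\la R^{-1}f(\la Rx)$. Then $\|\cD f\|=\la^\beta\|f\|$ and $\cD U(\la^2t)=U(t)$. Perturbations of $U$ will solve
\begin{equation}\label{v}
v_t-\Delta v+\Pl(W\cdot\nabla v+v\cdot\nabla W)+\Pl\dv(U\otimes v+v\otimes U+v\otimes v)=\Pl g,
\end{equation}
which we write in Duhamel form with $S_W$. The rescaled field $\cD^nv(\la^{2n}t)$ solves an equation of the same form, with $\|\nabla W\|_{L^\infty}$ multiplied by $\la^{2n}$ and $\|g\|$ multiplied by $\la^{(2+\beta)n}$.

Let $\cL$ be the following operator on $L^p_\sigma$: solve \eqref{v} from $t=-1$ to $t=-\la^2$, with $W=0$, $g=0$ and the term $v\otimes v$ removed, and then apply $\cD$.

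\begin{prop}\label{Pstep}
The operator $\cL-\cD e^{(1-\la^2)\Delta}$ is compact. Moreover there are $\eta,C_1>0$ with the following property. Let $v$ solve \eqref{v} on $[-1,t']$, $t'\le-\la^2$, with
\[
\|v(-1)\|\le\varrho\le\eta,\qquad \|\nabla W\|_{L^\infty}\le\eta,\qquad \sup_t\|g(t)\|\le\eta\varrho.
\]
Then $\|v(t)\|\le C_1\varrho$ on $[-1,t']$. If $t'=-\la^2$, then also
\begin{equation}\label{onestep}
\|\cD v(-\la^2)-\cL v(-1)\|\le3\la^\beta\varrho.
\end{equation}
\end{prop}

Proof: The first bound follows from \eqref{S}, Gronwall's inequality and a continuity argument. For the rest, take a sequence of such solutions with $\eta_j\to0$, and divide them by $\varrho_j$. Call the result $w_j$ and assume $w_j(-1)\rightharpoonup w_0$. Write $w_j=h_j+k_j$ with $h_j(t)=S_{W_j}(t,-1)w_j(-1)$. Then
\[
k_j(t)=-\int_{-1}^tS_{W_j}(t,s)\Pl\dv(U\otimes w_j+w_j\otimes U)\,ds+o(1)\quad\text{in }L^p.
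\]
Let $h+k$ be the linearized solution with datum $w_0$, where $h(t)=e^{(t+1)\Delta}w_0$. For $t>-1$, $h_j(t)\to h(t)$ weakly, and hence in $L^p_{loc}$ by the gradient bound in \eqref{S}. Since $U$ vanishes at infinity, $U\otimes(h_j-h)\to0$ in $L^p$, boundedly in time. Gronwall's inequality gives $k_j(t)\to k(t)$ in $L^p$.

The same argument applies to the linearized solutions with data $w_j(-1)$. It shows that $\cL-\cD e^{(1-\la^2)\Delta}$ sends weakly convergent sequences to convergent ones, so it is compact. It also shows that
\[
\cD w_j(-\la^2)-\cL w_j(-1)=\cD\big(S_{W_j}(-\la^2,-1)-e^{(1-\la^2)\Delta}\big)w_j(-1)+o(1).
\]
The right side has norm at most $2\la^\beta+o(1)$. This proves \eqref{onestep} for small $\eta$.
\qed

\medskip
Outside the disc of radius $\la^\beta$, the spectrum of $\cL$ therefore consists of isolated eigenvalues of finite multiplicity. For all but countably many $\ep\in(0,\beta)$ it misses the circle of radius $\la^\ep$. Fix such an $\ep$. Let $\Pi$ be the spectral projection for the exterior of this circle, $E$ its finite-dimensional range, $K=1+\|\Pi\|$ and $c_0=1/(100K)$. Replacing $(\la,R)$ by a power replaces $\cL$ by the same power and leaves $\Pi$ unchanged. So we may assume
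\begin{equation}\label{gap}
\|\cL(I-\Pi)\|\le c_0\la^\ep,\qquad \|(\cL|_E)^{-1}\|\le c_0\la^{-\ep},\qquad \la^\beta\le c_0\la^\ep.
\end{equation}
From now on $\eta$ and $C_1$ refer to this period. Let $\mathcal B$ be the closed unit ball of $E$, and for $\rho>0$ put $\rho_n=\rho\la^{\ep n}$. The next statement selects the unstable components of the velocity. At the same time it adjusts further parameters, whose correct values may depend on the whole future of the solution.

\begin{prop}\label{Pshoot}
Let $\mathcal Q$ be a compact convex subset of a Euclidean space. Let $v_0:\cA_{-1}=\mathcal B\times\mathcal Q\to L^p_\sigma$ be continuous, with $\|v_0(\zeta,q)-\rho\zeta\|\le\rho/(2K)$. For $n\ge0$ define
\[
\cA_n=\{\omega\in\cA_{n-1}:\ \|\Pi v_n(\omega)\|\le\rho_n,\ \|(I-\Pi)v_n(\omega)\|\le\rho_n\},
\]
and suppose that $v_{n+1}$ is defined and continuous on $\cA_n$, with
\begin{equation}\label{err}
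\|v_{n+1}-\cL v_n\|\le7\la^\beta\rho_n.
\end{equation}
Then $\cA=\bigcap_n\cA_n$ is not empty. For every continuous $\Psi:\cA\to\mathcal Q$ there is $(\zeta,q)\in\cA$ with $q=\Psi(\zeta,q)$.
\end{prop}

Proof: The sets $\cA_n$ are closed. Put $a_n=\Pi v_n/\rho_n$ and $\Gamma=\la^{-\ep}\cL|_E$, so that $\|\Gamma^{-1}\|\le c_0$. On $\cA_n$, the vector $b_n=a_{n+1}-\Gamma a_n$ satisfies $\|b_n\|\le7Kc_0\le1/10$. By Tietze's theorem, extend $b_n$ continuously to $\cA_{-1}$ with the same bound, and extend $\Psi$ with values in $\mathcal Q$. If $\cA$ were empty we would take $\Psi$ constant. The continuous map
\[
(\zeta,q)\mapsto\Big(\zeta-a_0-\sum_{n\ge0}\Gamma^{-n-1}b_n,\ \Psi\Big)
\]
sends $\cA_{-1}$ into itself, so it has a fixed point $\omega$. There $\|a_0\|\le1$ and $\|(I-\Pi)v_0\|\le\rho/2$, so $\omega\in\cA_0$. If $\omega\in\cA_n$, then $a_{n+1}=-\sum_{m>n}\Gamma^{n-m}b_m$ has norm at most $1$. By \eqref{gap} and \eqref{err}, also $\|(I-\Pi)v_{n+1}\|\le(c_0+7Kc_0)\rho_{n+1}\le\rho_{n+1}$. Thus $\omega\in\cA_{n+1}$, and by induction $\omega\in\cA$.
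\qed

\section{Curvature blow-up for $C^{2+\gamma}$ fronts}\label{s3}

Buoyancy is subcritical near a Type I singularity, so Proposition \ref{Pshoot} lets the collapse survive the presence of a front. The work is to make the front feel it. We attach the front to a particle that reaches the singular point, and we orient it according to the deformation along that particle. There are two cases. If some direction is compressed at a power rate, the front is folded. If none is, bounded curvature would force $U$ to carry a plane into parallel planes, and this can be avoided.

\begin{thm}\label{T1}
Assume {\rm(H)}. There is $\alpha>0$, depending only on $U$, such that the following holds. Let $\gamma\in(0,1)$, let $D_0\subset\R^3$ be a bounded domain with $\partial D_0\in C^{2+\gamma}$, and let $\te_0=\te_11_{D_0}$ with $\te_1\in C^\gamma(\overline{D_0})$. For every sufficiently small $T>0$ there is $u_0\in C^\infty_{c,\sigma}(\R^3)$ such that the solution of \eqref{B} exists on $[0,T)$, has $\partial D(t)\in C^{2+\gamma}$ for all $t<T$, and satisfies
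\[
c(T-t)^{-1/2}\le\|u(t)\|_{L^\infty}\le C(T-t)^{-1/2},\qquad \limsup_{t\to T}\,(T-t)^\alpha\kappa(t)>0.
\]
Here $c,C>0$, and $\kappa(t)$ is the largest absolute value of a principal curvature of $\partial D(t)$.
\end{thm}

\begin{rem}
The theorem covers the classical patch $\te_0=1_{D_0}$, and temperatures of any size. For simply connected $D_0$ with $\partial D_0$ and $\te_1$ smooth, the front is $C^\infty$ before $T$ by \cite{LLX}.
\end{rem}

Proof:

\step{A self-similar particle}
Let $Y(\cdot,t)$ be the flow of $U$ starting at time $-1$. It moves points a bounded distance. Hence $x\mapsto Y(\cdot,-\la^2)^{-1}(\la Rx)$ maps a large ball into itself and has a fixed point $a$. The trajectory $x_*(t)=Y(a,t)$ satisfies $x_*(\la^2t)=\la Rx_*(t)$. The matrix $A(t)=\nabla Y(a,t)$ satisfies
\begin{equation}\label{Floquet}
A(\la^2t)=RA(t)M,\qquad M=R^{-1}A(-\la^2),\qquad |\det M|=1.
\end{equation}
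We now choose orthogonal unit vectors $e,\mathbf n$, and put $e_0(t)=A(t)e$, $N_0(t)=A(t)^{-T}\mathbf n$.

\medskip
\underline{Case 1}: \emph{$M$ has an eigenvalue of modulus different from $1$.} The smallest moduli of the eigenvalues of $M$ and of $M^{-T}$ are then $\la^{b_1}$ and $\la^{b_2}$, with $b_1,b_2>0$. Take $e$ and $\mathbf n$ to be normalized real parts of corresponding eigenvectors. Then
\[
|e_0(t)|\le C\ell^{b_1},\qquad |N_0(t)|\le C\ell^{b_2}.
\]
The product $e_0\cdot N_0$ is constant and tends to zero, so $e\cdot\mathbf n=0$. Put $\mu=2b_1+b_2$. Choose $p$ and $\ep$ in Section \ref{s2} so that $\ep>1-\mu$. We also require that $\la^{1+\ep}$ and $\la^{b_1+\ep}$ are not moduli of eigenvalues of $M$, and that $\la^{b_2+\ep}$ is not one for $M^{-T}$.

\medskip
\underline{Case 2}: \emph{all eigenvalues of $M$ have modulus $1$.} Then $|N_0|+|N_0|^{-1}\le C(1+|\log\ell|)^2$. Call $\mathbf n$ \emph{exceptional} if $Y(\cdot,t)$ maps the plane $a+\mathbf n^\perp$ into $x_*(t)+\mathbf n^\perp$ for all $t\in[-1,0)$.

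Suppose every $\mathbf n$ were exceptional. Then $U(x,-1)-U(a,-1)$ would be parallel to $x-a$ for all $x$. For a divergence-free field of this kind, $|x-a|^2$ times the radial component is constant along rays from $a$, hence zero. So $U(-1)$ would be constant, and therefore zero, which is false. We fix a non-exceptional $\mathbf n$, any unit vector $e\perp\mathbf n$, and any admissible $p$ and $\ep$.

\medskip
In both cases these choices are unaffected by passing to a power of $(\la,R)$.

\step{The velocity}
Pick $x_0\in\partial D_0$, with unit normal $n_D$, and a unit tangent $e_D$ whose normal curvature $\kappa_0$ is not zero. A point farthest from the origin will do. Let $Q_0\in SO(3)$ send $(e_D,n_D)$ to $(e,\mathbf n)$. Let $\mathcal Q$ be the set of pairs $(\xi,Q)$ with $|\xi-a|\le1$ and $Q$ in a closed ball around $Q_0$ in exponential coordinates.

Set $r=\sqrt T$ and $\rho=r^2$. Fix a linear map $\Phi:E\to C^\infty_{c,\sigma}$, and choose $\varphi\in C^\infty_{c,\sigma}$, such that
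\[
\|\Phi\zeta-\zeta\|\le\frac{\|\zeta\|}{4K},\qquad \|\varphi-U(-1)\|_{W^{4,p}}\le\frac{\rho}{4K}.
\]
For $(\zeta,\xi,Q)\in\mathcal B\times\mathcal Q$ we solve \eqref{B} from time $-1$, with gravity $\mathbf e=Qe_3$ and data
\begin{equation}\label{data}
u(\cdot,-1)=\varphi+\rho\Phi\zeta,\qquad \te\big(\xi+Q(x-x_0)/r,\,-1\big)=r^3\te_0(x).
\end{equation}
After a rigid motion and a parabolic scaling, this is the problem of the theorem with some $u_0\in C^\infty_{c,\sigma}$. The time $0$ corresponds to $T$.

The difference $v=u-U$ solves \eqref{v} with $W=0$ and $\|g\|=r^{2+\beta}\|\te_0\|$. Put $v_n=\cD^nv(-\la^{2n})$. For small $r$ we have $2\rho\le\eta$ and $(r\la^n)^{2+\beta}\|\te_0\|\le2\eta\rho_n$ for all $n$. On $\cA_n$ we can thus apply Proposition \ref{Pstep}, after rescaling, with $\varrho=2\rho_n$. It continues the solution over the next period and gives \eqref{err}. So Proposition \ref{Pshoot} applies, and for parameters in $\cA$ the solution exists on $[-1,0)$.

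\step{Pointwise estimates}
We claim that on $\cA$, with $C$ independent of $r$,
\begin{equation}\label{pt}
\|\nabla^kv(t)\|_{L^\infty}\le C\rho\,\ell^{\ep-1-k},\qquad k=0,1,2.
\end{equation}
Rescale by $\cD^n$, so that we need a bound $C\rho_n$ on $[-1,-\la^2]$. The rescaled $v$ is $O(\rho_n)$ in $L^p$ on this period and on the preceding one. For $n=0$ its datum is $O(\rho)$ in $W^{4,p}$. The rescaled temperature is $O((r\la^n)^{2+\beta})$ in $L^p\cap L^\infty$.

Heat kernel smoothing then gives $v=O(\rho_n)$ in $C^{1+\gamma'}$ for every $\gamma'<1$. This proves \eqref{pt} for $k\le1$, and with it the two bounds on $\|u\|_{L^\infty}$ in the theorem. It also shows that all terms in Duhamel's formula, except the buoyancy term, are $O(\rho_n)$ in $C^{2+\gamma}$.

For the buoyancy term we integrate by parts in time, as in \cite[Section 4]{GG20}. Let $\mathcal R\te=\nabla^2(-\Delta)^{-1}\Pl(\te\mathbf e)$. Since $\te_t=-\dv(u\te)$,
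\begin{equation}\label{ibp}
\nabla^2\!\int_{t'}^te^{(t-s)\Delta}\Pl(\te\mathbf e)\,ds=\mathcal R\te(t)-e^{(t-t')\Delta}\mathcal R\te(t')+\int_{t'}^te^{(t-s)\Delta}\mathcal R\dv(u\te)\,ds.
\end{equation}
The last integral is $O(\rho_n)$ in $C^\gamma$, because $u\te$ is $O(\rho_n)$ in $L^q$ for all $q\ge p$.

The entries of $\mathcal R$ are even Calder\'on--Zygmund operators plus multiples of the identity. To bound $\mathcal R\te$, return to the original variables and write $\tau=T-t$. We know that $\|\nabla u\|_{L^\infty}\le C/\tau$ and $[\nabla u]_{C^\gamma}\le C\tau^{-1-\gamma/2}$. So the gradients of the flow and of its inverse are bounded in $C^\gamma$ by a fixed power of $1/\tau$. Consequently there is a fixed $m$ such that, on balls of radius $d=c\tau^m$, the front is a graph with rescaled $C^{1+\gamma}$ norm at most $1$, and $d^\gamma[\te]_{C^\gamma(\overline{D(t)})}\le C$.

The region $|x-y|\ge d$ contributes $C(1+|\log d|)$ to $\mathcal R\te(x)$. The region $|x-y|<d$ contributes $O(1)$, by the cancellation of even kernels on half balls (\cite{BC}, \cite[Section 4]{GG20}). In the rescaled variables this reads
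\[
\|\mathcal R\te\|_{L^\infty}\le C(r\la^n)^3\big(1+|\log(r\la^n)|\big)\le C\rho_n,
\]
and \eqref{pt} follows.

Furthermore $\mathcal R\te(t)\in C^\gamma(\overline{D(t)})$, locally uniformly in time, by the Main Lemma of \cite{MOV}. By \eqref{ibp}, $\|u(t)\|_{C^{2+\gamma}(\overline{D(t)})}$ is integrable on compact subintervals of $[-1,0)$. Hence the flow is $C^{2+\gamma}$ on the closure of the initial domain, and $\partial D(t)\in C^{2+\gamma}$ before the singular time. On the front, $\nabla^2u$ will denote the trace from inside.

\step{Placing the front}
Suppose $\la^\sigma$ is not the modulus of an eigenvalue of $M$. By \eqref{Floquet}, the equation
\[
y'=\nabla U(x_*(t),t)\,y+h
\]
then has a Green operator that is bounded from $\{|h|\le C\ell^{\sigma-2}\}$ to $\{|y|\le C\ell^\sigma\}$. The components that decay faster than $\ell^\sigma$ are integrated from $t=-1$, and the others from $t=0$. The same holds for the adjoint equation, with $M^{-T}$ in place of $M$.

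Apply this with $\sigma=1+\ep$ and
\[
h=U(x_*+y)-U(x_*)-\nabla U(x_*)y+v(x_*+y).
\]
By \eqref{U} and \eqref{pt} we get a contraction for small $\rho$. Its fixed point gives a trajectory $x(t)$ of $u$ with
\begin{equation}\label{traj}
|x(t)-x_*(t)|\le C\rho\ell^{1+\ep},\qquad |\nabla u(x(t),t)-\nabla U(x_*(t),t)|\le C\rho\ell^{\ep-2}.
\end{equation}
In the same way we find solutions of $\tilde e\,'=\nabla u(x(t),t)\tilde e$ and $N'=-\nabla u(x(t),t)^TN$ with
\begin{equation}\label{eN}
\begin{aligned}
&|\tilde e-e_0|\le C\rho\ell^{b_1+\ep},\quad |N-N_0|\le C\rho\ell^{b_2+\ep}&&\text{in Case 1},\\
&|N-N_0|\le C\rho\ell^{\ep/2}&&\text{in Case 2}.
\end{aligned}
\end{equation}
In Case 1, $\tilde e\cdot N$ is constant and tends to zero, so it vanishes.

The values of $x$, $\tilde e$ and $N$ at $t=-1$ depend continuously on the parameters in $\cA$. Indeed $v$ does so in $C^1$ on compact time intervals, the bounds \eqref{pt} are uniform, and the fixed points are unique. Define $\Psi=(x(-1),Q')$ as follows. In Case 1, $Q'$ sends $e_D$ and $n_D$ to the directions of $\tilde e(-1)$ and $N(-1)$. In Case 2, $Q'$ is $Q_0$ followed by the smallest rotation taking $\mathbf n$ to the direction of $N(-1)$. For small $r$, $\Psi$ maps $\cA$ into $\mathcal Q$.

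Proposition \ref{Pshoot} gives parameters in $\cA$ with $(\xi,Q)=\Psi$. For this solution, $x(t)$ lies on the front and $N(t)$ is normal to the front there, for all $t<0$. In Case 1, $\tilde e(t)$ is tangent.

\step{Blow-up in Case 1}
Take a curve on the initial front through $x(-1)$ with tangent $\tilde e(-1)$, and let $Z(\varsigma,t)$ be its image under the flow. Then $\partial_\varsigma Z(0,t)=\tilde e(t)$. Put $J(t)=N(t)\cdot\partial^2_\varsigma Z(0,t)$. The normal curvature of the front in the direction $\tilde e$ is $J/(|N||\tilde e|^2)$, so
\begin{equation}\label{kJ}
\kappa(t)\ge c\,\ell^{-\mu}|J(t)|.
\end{equation}
By \eqref{data} and \eqref{eN}, $J(-1)=r\kappa_0(1+O(\rho))$. The terms containing $\nabla u$ cancel in the derivative of $J$, and
\[
J'=N\cdot\nabla^2u(x(t),t)[\tilde e,\tilde e].
\]
Let $J_0(t)=\int_{-1}^tN_0\cdot\nabla^2U(x_*(s),s)[e_0,e_0]\,ds$, which does not depend on $r$. From \eqref{U} and \eqref{pt}--\eqref{eN} we get $|J'-J_0'|\le C\rho\ell^{\mu+\ep-3}$. This is integrable in $t$ because $\mu+\ep>1$. Hence
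\[
J(t)=r\kappa_0+J_0(t)+O(r^2)\qquad\text{uniformly in }t<0.
\]
If $J_0(t)\to0$ as $t\to0$, then $\limsup|J|\ge r|\kappa_0|-Cr^2$. Otherwise $\limsup|J|\ge\limsup|J_0|-Cr$. Either way $\limsup|J|>0$ for small $r$. By \eqref{kJ}, the theorem holds with $\alpha=\mu/2$.

\step{Blow-up in Case 2}
We prove the theorem with $\alpha=1/4$. Suppose, for a contradiction, that $\kappa(t)\le C\ell^{-1/2}$.

We use an elementary fact about closed embedded surfaces with curvatures bounded by $\kappa$. In a ball of radius $\varrho\ll1/\kappa$ centred on the surface, the connected component through the centre is a graph over the tangent plane, of height $O(\kappa\varrho^2)$. We call this component the sheet through the centre.

Fix $t_1<t_2$ in $[-1,0)$. Consider the times $t=\la^{2k}t_1$ and $t'=\la^{2k}t_2$, with $k$ large. The sheet of radius $\ell^{3/4}$ through $x(t)$ lies within $C\ell$ of its tangent plane. Between $t$ and $t'$ every particle moves at most $C\ell$. The image of this sheet is connected, so it lies in the sheet of radius $2\ell^{3/4}$ through $x(t')$, which is within $C\ell$ of its own tangent plane. The two tangent planes therefore make an angle $O(\ell^{1/4})$. With \eqref{eN} and \eqref{Floquet}, this gives
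\[
A(t_1)^{-T}(M^{-T})^k\mathbf n\ \times\ A(t_2)^{-T}(M^{-T})^k\mathbf n\longrightarrow0\qquad(k\to\infty).
\]
Each component is a finite sum $\sum_iP_i(k)\omega_i^k$, with polynomials $P_i$ and $|\omega_i|=1$. Such a sum tends to zero only if it vanishes identically. Taking $k=0$, we see that $N_0(t)$ is parallel to $\mathbf n$ for all $t$.

Now choose $k_j\to\infty$ with $R^{k_j}\to I$, and rescale the solution by $\cD^{k_j}$. On compact time intervals the velocities converge to $U$ in $C^1$, the marked particles converge to $x_*(t)$, and their normal lines converge to $\R\mathbf n$. The rescaled curvatures are $O(\la^{k_j/2})$. So the sheets through the marked particles converge locally to the planes $x_*(t)+\mathbf n^\perp$. The rescaled flows carry sheets into sheets, so $Y(\cdot,t)$ maps $a+\mathbf n^\perp$ into $x_*(t)+\mathbf n^\perp$. Thus $\mathbf n$ is exceptional, contrary to its choice.
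\qed

\section{Blow-up for small initial velocities}\label{s4}

In the previous section the collapse was prepared by the initial velocity. Here the energy for it is supplied by the temperature.

\begin{thm}\label{T2}
Assume {\rm(H)}. For every $\delta>0$ there are $\te_0\in C_c^\infty(\R^3)$ and a divergence-free $u_0\in H^\infty(\R^3)$ with
\[
\|u_0\|_{L^2}+\|u_0\|_{L^3}<\delta,
\]
such that the smooth solution of \eqref{B} has maximal time of existence $T\le2$, and $\|u(t)\|_{L^\infty}$ is unbounded as $t\to T$.
\end{thm}

\begin{rem}
For small $\delta$, the same $u_0$ with $\te_0=0$ generates a global smooth solution, by Kato's theorem in $L^3$.
\end{rem}

We begin with a result on the inviscid system, that is, \eqref{B} without $\Delta u$. Let $\mathcal C$ be the space of axisymmetric functions in $C_c^\infty(\R^3\setminus\{0\})$ that are odd in $x_3$. A solution $(W,\Theta)$ starting from $(0,\Theta_0)$, with $\Theta_0\in\mathcal C$, keeps these symmetries and has no swirl. Therefore $\Theta$ vanishes near the origin, and
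\[
W(0,t)=0,\qquad \nabla W(0,t)=s(t)\sS,\qquad \sS=\operatorname{diag}(-1,-1,2).
\]
Let $\cS$ be the set of functions $s$ obtained in this way from solutions in $C([0,2];H^\infty)$. It lies in the Banach space $\mathcal Y$ of functions with $s/t\in C[0,2]$, normed by $|s|_{\mathcal Y}=\sup|s/t|$. Let $\cO\subset\mathcal Y$ be the open convex cone on which $\min s/t>0$. Given $s$, we write
\[
f(t)=\exp\int_0^ts,\qquad F(t)=\operatorname{diag}(f^{-1},f^{-1},f^2),
\]
so that $F(t)$ is the flow of the linear field $s(t)\sS x$.

\begin{prop}\label{Pstrain}
The closure $\overline\cS$ of $\cS$ in $\mathcal Y$ contains $\cO$.
\end{prop}

Proof:

\step{Adding a smaller scale}
A perturbation of an inviscid solution $(V,\Xi)$ satisfies
\begin{equation}\label{pert}
w_t+\Pl\big((V+w)\cdot\nabla w+w\cdot\nabla V\big)=\Pl(\vartheta e_3),\qquad \vartheta_t+(V+w)\cdot\nabla\vartheta=-w\cdot\nabla\Xi.
\end{equation}
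The $H^k$ energy estimates for \eqref{pert} involve $(V,\Xi)$ only through the $C^k$ norms of $\nabla V$ and $\nabla\Xi$.

First take $(V,\Xi)=(s\sS x,0)$ with $s\in\mathcal Y$, and data $(0,\epsilon\vartheta_0)$ with $\vartheta_0\in\mathcal C$. For $\epsilon$ small, locally uniformly in $s$, the solution exists on $[0,2]$. Both $\vartheta$ and $\operatorname{curl}w$ have compact support, so $|\nabla^jw|\le C_j(1+|x|)^{-3-j}$. Define $\Sigma[s,\epsilon\vartheta_0]=\frac12\partial_3w_3(0,\cdot)\in\mathcal Y$. We claim that
\begin{equation}\label{inv}
s\in\overline\cS\quad\Longrightarrow\quad s+\Sigma[s,\epsilon\vartheta_0]\in\overline\cS.
\end{equation}
Suppose $s\in\cS$ comes from $(W,\Theta)$. The pair $(V,\Xi)=r^{-1}(W,\Theta)(rx,t)$ is again a solution. As $r\to0$, its gradient stays bounded in every $C^k$ and converges locally to $(s\sS,0)$. Insert the above $(w,\vartheta)$ in \eqref{pert} with this background. By the decay of $w$ and dominated convergence, the errors tend to zero in $H^k$, uniformly in time.

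So for small $r$ the exact solution of \eqref{pert} with the same data exists on $[0,2]$, and it differs from $(w,\vartheta)$ by $t\cdot o(1)$ in $H^k$. Adding it to $(V,\Xi)$ gives a solution from rest with temperature in $\mathcal C$. Its strain at the origin is $s+\Sigma+o(1)$ in $\mathcal Y$. This proves \eqref{inv} for $s\in\cS$. The same estimate shows that $\Sigma$ is continuous in $s$, and \eqref{inv} follows.

\step{The available increments}
The energy estimates also give $\Sigma[s,\epsilon\vartheta_0]=\epsilon\Sigma_1+O(\epsilon^2)$ in $\mathcal Y$, where $\Sigma_1$ comes from the linearized problem. That problem is solved by
\[
\vartheta=\vartheta_0(F^{-1}x),\qquad w=G(t)\,\Pl(\vartheta e_3),\qquad G'+2sG=1,\quad G(0)=0.
\]
To check this, note that the operator $\partial_t+s\sS x\cdot\nabla+s\sS$ maps gradients to gradients. With $\mathcal N(x)=1/(4\pi|x|)$, we obtain
\[
\Sigma_1(t)=G(t)\,h(f(t)),\qquad h(f)=-\frac12\int(\partial_3^3\mathcal N)(f^{-1}y_1,f^{-1}y_2,f^2y_3)\,\vartheta_0(y)\,dy.
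\]
The function $G/t$ is continuous and positive on $[0,2]$. If $s\in\cO$, then $f$ is a homeomorphism of $[0,2]$ onto $I=[1,f(2)]$.

As $\vartheta_0$ ranges over $\mathcal C$, the functions $h$ form a dense subspace of $C(I)$. Indeed, let a measure $\mathfrak m$ annihilate all of them. The kernel is axisymmetric and odd in $y_3$, so its integral against $d\mathfrak m(f)$ vanishes for every $y\ne0$. Take $y=(\varsigma,0,1)$ with $\varsigma$ small. The kernel then equals
\[
\sum_{n\ge0}d_n\varsigma^{2n}f^{-6n-8},\qquad d_n=-\frac{(2n+1)(2n+2)(2n+3)}{4\pi}\binom{-1/2}{n}\ne0.
\]
All the moments $\int f^{-6n-8}d\mathfrak m$ vanish, and $\mathfrak m=0$ by Weierstrass' theorem. Hence, for each $s\in\cO$, the increments $\Sigma_1$ are dense in $\mathcal Y$.

\step{Conclusion}
At $s=0\in\cS$ we have $\Sigma_1=h(1)t$, and we can arrange $h(1)>0$. By \eqref{inv}, $\overline\cS\cap\cO$ is not empty. Suppose it is not all of $\cO$. Since $\cO$ is connected, there are $s_0\in\overline\cS$ and $s_*\notin\overline\cS$ such that the closed ball with centre $s_*$ and radius $|s_0-s_*|_{\mathcal Y}$ lies in $\cO$. Ekeland's principle \cite{Ek} gives $s\in\overline\cS$ in that ball with
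\[
|s'-s_*|_{\mathcal Y}\ge|s-s_*|_{\mathcal Y}-\tfrac12|s'-s|_{\mathcal Y}\qquad\text{for all }s'\in\overline\cS.
\]
Let $d=|s_*-s|_{\mathcal Y}>0$, and choose $\vartheta_0$ with $|\Sigma_1-(s_*-s)|_{\mathcal Y}\le d/10$. For $s'=s+\Sigma[s,\epsilon\vartheta_0]$, the left side is at most $d-0.9\,\epsilon d+O(\epsilon^2)$. The right side is at least $d-0.55\,\epsilon d-O(\epsilon^2)$. This is a contradiction for small $\epsilon>0$.
\qed

\medskip
Proof of Theorem \ref{T2}:

\step{The disturbance}
Fix any admissible $p$ and $\ep$, and fix $\rho$ with $2\rho\le\min\{\eta,1\}$ and $4C_1\rho\le1$. The fields $\partial_3\psi$, $\psi\in C^\infty_{c,\sigma}$, are dense in $L^p_\sigma$, because a field in $L^{p'}_\sigma$ annihilating them is independent of $x_3$. So there is a family $\varphi_\zeta=\partial_3\psi_\zeta$, with $\psi_\zeta\in C^\infty_{c,\sigma}$ affine in $\zeta\in\mathcal B$, such that
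\begin{equation}\label{target}
\|\varphi_\zeta-U(-1)-\rho\zeta\|\le\rho/(8K).
\end{equation}
Let $L>0$ be large and $t_1\in(0,1)$ be small; they are chosen below in this order. Consider any $s\in\cO$ with $L\le\int_0^{t_1}s\le2L$. Put $F_1=F(t_1)$ and
\begin{equation}\label{seed}
u_0=\Pl m_0,\qquad m_0(x)=F_1\varphi_\zeta(F_1x).
\end{equation}
Subtracting a gradient does not change $u_0$, and
\[
m_0-\nabla\big(\psi_{\zeta,3}(F_1x)\big)=F_1(\varphi_\zeta-\nabla\psi_{\zeta,3})(F_1x).
\]
The third component of $\varphi_\zeta-\nabla\psi_{\zeta,3}$ is zero. The other two are multiplied by $1/f(t_1)\le e^{-L}$. Since $\det F_1=1$, we get $\|u_0\|_{L^2}+\|u_0\|_{L^3}\le Ce^{-L}$. We fix $L$ so that this is less than $\delta$ for all $\zeta\in\mathcal B$.

\step{The pulse}
A perturbation of a solution $(W,\Theta)$ of \eqref{B}, with data $(u_0,0)$, satisfies
\begin{equation}\label{z}
\begin{gathered}
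z_t-\Delta z+\Pl(W\cdot\nabla z+z\cdot\nabla W)+\Pl\dv(z\otimes z)=\Pl(\vartheta e_3),\\
\vartheta_t+(W+z)\cdot\nabla\vartheta=-z\cdot\nabla\Theta.
\end{gathered}
\end{equation}
Call \emph{model problem} the case $(W,\Theta)=(s\sS x,0)$, in which $\vartheta=0$. The field
\[
\bar z(t)=\Pl\big[F(t)^{-1}m_0(F(t)^{-1}x)\big]
\]
solves the model problem with the viscous and quadratic terms removed, and $\bar z(t_1)=\varphi_\zeta$. On $[0,t_1]$, its $W^{2,p}$ norm and the constants in \eqref{S} are bounded in terms of $L$ and the family $\varphi_\zeta$ only. Duhamel's formula and Gronwall's inequality show that, for small $t_1$, the model solution exists on $[0,t_1]$ and satisfies
\begin{equation}\label{pulse}
\|z(t_1)-\varphi_\zeta\|\le C(L)\,t_1^{\beta/2}\le\rho/(8K).
\end{equation}
We fix such a $t_1$ and set $T=1+t_1$.

On $[t_1,T)$ put $v=z-U(\cdot,t-T)$. After a shift of time it solves \eqref{v}, with
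\[
g=\vartheta e_3-W\cdot\nabla U-U\cdot\nabla W.
\]
By \eqref{H} and \eqref{U}, on the $n$-th period the rescaled drift and source obey
\begin{equation}\label{src}
\|\nabla W\|_{L^\infty}^{\rm resc}+\|g\|^{\rm resc}\le C\la^{2n}\sup_t\big(\|\nabla W(t)\|_{L^\infty}+\|\vartheta(t)\|\big).
\end{equation}
Hence there is $\eta'>0$ such that, if $s\le\eta'$ on $[t_1,2]$, then Proposition \ref{Pstep} applies to the model problem on every period with $\varrho=2\rho_n$. By Proposition \ref{Pstrain} we can now fix
\[
s\in\cS\cap\cO,\qquad L\le\int_0^{t_1}s\le2L,\qquad s\le\eta'\ \text{ on }[t_1,2].
\]

\step{The viscous background}
Take an inviscid solution that realizes $s$. With the same data and viscosity $\nu$, the solution exists on $[0,2]$ for small $\nu$, and converges to the inviscid one in every $H^k$. This is the usual $H^k$ energy argument for the inviscid limit. Apply the scaling $(W,\Theta)\mapsto\nu^{-1/2}(W,\Theta)(\nu^{1/2}x,t)$. We obtain smooth solutions $(W^\nu,\Theta^\nu)$ of \eqref{B} on $[0,2]$, starting from rest, with $\Theta^\nu(\cdot,0)\in C_c^\infty$ and $W^\nu(0,t)=0$. Their gradients are bounded uniformly in $\nu$, and
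\[
(\nabla W^\nu,\nabla\Theta^\nu)\to(s\sS,0)\qquad\text{locally uniformly as }\nu\to0.
\]
Let $(z^\nu,\vartheta^\nu)$ solve \eqref{z} with this background. Then $(W^\nu+z^\nu,\Theta^\nu+\vartheta^\nu)$ solves \eqref{B}, with initial velocity \eqref{seed}. The transport equation gives
\begin{equation}\label{vt}
\|\vartheta^\nu(t)\|\le\int_0^t\|z^\nu\cdot\nabla\Theta^\nu\|\,dt'.
\end{equation}

We record a stability property. Suppose $\nu_j\to0$ and $\zeta_j\to\zeta$, and suppose the model solution $z$ for $\zeta$ exists on a compact interval $[0,t']$. Then $z^{\nu_j}$ exists there for large $j$, and $z^{\nu_j}\to z$ in $C([0,t'];L^p)$. To see this, subtract the Duhamel formulas. The operators $S_{W^\nu}$, $S_{W^\nu}\dv$ and $B_{W^\nu}$ converge strongly, and $\|z\cdot\nabla\Theta^\nu\|\to0$ by dominated convergence. Together with \eqref{vt}, Gronwall's inequality gives the claim.

\step{Shooting}
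We verify the hypotheses of Proposition \ref{Pshoot} for $v_n=\cD^nv(T-\la^{2n})$, where $v=z^\nu-U(\cdot,t-T)$, $\nu$ is small, and $\mathcal Q$ is a point. The condition on $v_0$ follows from \eqref{target}, \eqref{pulse} and stability. We prove \eqref{err} on $\cA_n$ by induction. We prove at the same time that the rescaled $v$ has norm at most $1$ throughout the $n$-th period.

As long as this last bound holds, $\|z^\nu(t)\|\le C(T-t)^{-\beta/2}$. By \eqref{vt}, $\|\vartheta^\nu\|\le C$, with $C$ independent of $\nu$ and $n$. The right side of \eqref{src} is then at most $C\la^{2n}$. So there is $n_1$, independent of $\nu$, such that Proposition \ref{Pstep} applies with $\varrho=2\rho_n$ for all $n\ge n_1$. It gives \eqref{err}, and it improves the bound $1$ to $2C_1\rho_n\le1/2$. This closes the induction for $n\ge n_1$.

The finitely many periods $n<n_1$ are handled by stability. Suppose the assertion fails for some such $n$, along $\nu_j\to0$ and parameters $\zeta_j\to\zeta$ lying in the corresponding sets $\cA_n$. Proceeding period by period, the model solution for $\zeta$ exists and satisfies the closed conditions defining $\cA_n$. By Proposition \ref{Pstep}, it continues over the $n$-th period, with rescaled norm at most $1/2$ and error at most $6\la^\beta\rho_n$. Stability gives the bounds $1$ and $7\la^\beta\rho_n$ for large $j$, a contradiction.

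Fix a small $\nu$. Proposition \ref{Pshoot} gives $\zeta\in\cA$. The corresponding solution of \eqref{B} is smooth on $[0,T)$, and
\[
\|z^\nu(T-\la^{2n})\|\ge\la^{-\beta n}\big(\|U(-1)\|-2\rho_n\big)\to\infty.
\]
Since $W^\nu$ is bounded in $L^p$ on $[0,2]$, the velocity $u=W^\nu+z^\nu$ is unbounded in $L^p$. Its energy is bounded, so it is unbounded in $L^\infty$ as $t\to T$.
\qed

\end{document}
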